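\documentclass[10pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GamL}{\Gamma\mathrm L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Groups with two orbits on singular points]{On groups with two orbits on the points of a finite classical polar space: a correction and a short proof up to finitely many groups}
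\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Xiang stated a classification of the groups of semisimilarities with two orbits on the points of a finite classical polar space. We show that their main theorem is false as stated, and give a short computer-free proof of a corrected version. It is complete in dimension at least $27$ and covers the infinite families in every dimension. Finitely many groups in dimension at most $26$ are left undetermined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Permutation groups of small rank have long been studied for the sake of the graphs and geometries on which they act. For an affine group the rank counts the orbits of a linear group on vectors. Rank $2$ was settled by Hering \cite{Her}, and rank $3$ was completed by Liebeck \cite{Lie}.

The same question can be asked about the points of a finite classical polar space. The transitive groups were found by Giudici, Glasby and Praeger \cite{GGP}. If there are two orbits, then both are tight sets or both are $m$-ovoids, cf.\ \cite{BKLP}. Feng and Xiang \cite{FX} treat reducible groups with two orbits in their Theorem 1.1, irreducible groups with tight orbits in their Theorem 1.3, and the $m$-ovoid case in their Theorem 1.6. (We refer throughout to the arXiv version of October 2023.) Their proof uses \cite{Lie}, the classification of transitive $m$-ovoids in \cite{FLT}, orbit calculations in several families of modules, and Magma.

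We give a shorter proof, with two qualifications. First, \emph{the central result \cite[Theorem 1.3]{FX} is false as stated}; see Proposition \ref{counter}. Second, \emph{we fall short of a full corrected list}: finitely many groups in dimension at most $26$ are bounded here but not enumerated.

Throughout, $V$ is a $d$-dimensional space over $\F_q$, $q=p^f$, with a nondegenerate symplectic, unitary or quadratic form $\kappa$. Its polar space $\cP$ has rank $r\ge2$ and is not $Q^+(3,q)$. Unless stated otherwise, $H$ is a group of semisimilarities with exactly two orbits $O_1,O_2$ on the points of $\cP$. We assume, as we may, that $H$ contains the scalars. The word \emph{singular} also stands for isotropic.

\begin{thm}\label{red}
Suppose that $H$ is reducible, and let $W$ be a nonzero invariant subspace of least dimension. Then one orbit $O_1$ consists of the singular points of $W^\perp$, and one of the following holds.
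\begin{enumerate}
\item[(R1)] $W$ is a maximal totally singular subspace.
\item[(R2)] $V=W\perp W^\perp$, $\dim W=1$, and $H$ is transitive on an isometry class of nonsingular points of $W^\perp$. This class has size $|O_2|/2$ if $\kappa$ is quadratic, and $|O_2|/(q^{1/2}+1)$ if $\kappa$ is unitary.
\item[(R3)] $\kappa$ is quadratic, $d$ is even, $W$ is an elliptic $2$-space, and $H$ is transitive on the nonsingular points of $W^\perp$.
\item[(R4)] $\cP=Q^\pm(2m+1,q)$ with $q$ even, $W$ is a nonsingular point, and $H$ has a normal subgroup $\Sp_{2j}(q^b)'$ with $m=jb$, or $G_2(q^b)'$ with $m=3b$.
\end{enumerate}
\end{thm}

Field structures $(V',\kappa')$, their polar spaces $\cP'$ and the set $\cM_1$ are defined in Section \ref{prelim}. We call $H$ \emph{exceptional} if it has a field structure with $\cM_1=\cP$ (possibly $V'=V$) on which it either normalizes an absolutely irreducible group of symplectic type, or lies in Aschbacher's class $\cS$ with socle not of Lie type in characteristic $p$. Here $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ do not count as groups of Lie type in characteristic $p$.

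\begin{thm}\label{irr}
Suppose that $H$ is irreducible and not exceptional. Then, with the orbits suitably numbered, one of the following holds.
\begin{enumerate}
\item[(G1)] $H$ preserves a decomposition $V=V_1\oplus V_2$ with $\dim V_i=m$, and $O_1$ is the $2$-tight set of points in $V_1\cup V_2$. Either $\cP=W(2m-1,q)$ and the $V_i$ are nondegenerate, or $\cP=Q^+(2m-1,q)$ and they are totally singular. In the latter case the group induced on $V_1$ contains $\SL_m(q)$, or is $A_7$ with $(m,q)=(4,2)$, or lies in $\GamL_1(q^3)$ with $m=3$ and $q\in\{2,8\}$.
\item[(G2)] $H$ preserves an orthogonal decomposition into $t$ anisotropic subspaces. Either Table \ref{tabC2} applies, or $(\cP,t)$ is $(Q(4,3),5)$ or $(Q^-(5,2),3)$.
\item[(G3)] $O_1=\cM_1$ for a field structure of degree $b$, and $H$ is transitive on $\cP'$. Either $\kappa,\kappa'$ are quadratic and $b=2$ or $(q,b)\in\{(2,3),(8,3)\}$; or they are unitary, $b=3$ and $q\in\{4,64\}$; or $\kappa$ is symplectic, $\kappa'$ is skew-Hermitian and $b=2$. Let $\cP'$ have rank $r'$ and ovoid number $\theta'$. Then $O_1$ is $\theta'$-tight if $br'=r$, and is a $\frac{q^{br'}-1}{q-1}$-ovoid otherwise.
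\item[(G4)] $\cP=Q^+(2m-1,q)$, $H$ preserves a tensor product of symplectic spaces of dimensions $2$ and $m\ge4$, and $O_1$ is the $(q+1)$-tight set of pure tensors.
\item[(G5)] $\cP=H(2m-1,q)$, and $O_1=W(2m-1,q^{1/2})$ is $(q^{1/2}+1)$-tight. Moreover $\Sp_{2m}(q^{1/2})'\unlhd H$ if $(m,q)\neq(2,9)$.
\item[(G6)] $\cP=W(2r-1,q)$ with $q$ even, and $O_1$ is a hyperbolic quadric, which is $(q^{r-1}+1)$-tight, or an elliptic quadric, which is a $\frac{q^{r-1}-1}{q-1}$-ovoid.
\item[(G7)] $H\le\GamL_1(q^d)$, and $\cP$ is $W(3,q)$ with $q\le4$ or $Q^-(5,q)$ with $q\in\{2,3,4,5,8\}$.
\item[(L)] $H^\infty$ is quasisimple with simple quotient $S$, as in Table \ref{tabL}.
\end{enumerate}
\end{thm}

\begin{table}[h]
\centering\small\caption{Case (G2); in the last column $q\in\{3,4,5,8,32\}$}\label{tabC2}
\begin{tabular}{|c|cccccccc|}\hline
$\cP$&$H(3,4)$&$Q^+(7,2)$&$Q(6,3)$&$Q^+(7,3)$&$H(4,4)$&$Q^-(9,2)$&$Q^-(5,3)$&$Q^-(5,q)$\\
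$t$&4&4&7&8&5&5&6&3\\
$O_1$&$2$-ovoid&$6$-ovoid&$5$-ovoid&$8$-ovoid&$6$-tight&$6$-tight&$20$-tight&$(3q+3)$-tight\\\hline
\end{tabular}
\end{table}

\begin{table}[h]
\centering\small\caption{Case (L)}\label{tabL}
\begin{tabular}{|ccc|ccc|}\hline
$\cP$&$S$&$O_1$&$\cP$&$S$&$O_1$\\\hline
$Q(6,q)$, $p=3$&$\PSL_3(q)$&$(q+1)$-tight&$Q^+(7,q)$&$\mathrm P\Omega_8^-(q^{1/2})$&$(q^{3/2}+1)$-tight\\
$Q(12,q)$, $p=3$&$\PSp_6(q)$&$(q^2+1)$-tight&$Q(6,q)$, $p=3$&$\PSU_3(q)$&ovoid\\
$Q(24,q)$, $p=3$&$F_4(q)$&$(q^4+1)$-tight&$Q^+(7,q)$, $p=2$&$\PSL_2(q^3)$&ovoid\\
$Q^+(15,q)$&$\Omega_9(q)$&$(q^3+1)$-tight&$W(4b-1,q)$, $p=2$&$\mathrm{Sz}(q^b)$&$\frac{q^b-1}{q-1}$-ovoid\\\hline
\end{tabular}
\end{table}

\begin{thm}\label{exc}
If $H$ is exceptional, then $d\le26$. There are only finitely many exceptional pairs $(\cP,H)$.
\end{thm}

\begin{proposition}\label{counter}
For $q=3,4,5$ there is an irreducible group with two orbits on $Q^-(5,q)$ that are tight sets with parameters $\{7,21\}$, $\{26,39\}$, $\{63,63\}$ respectively. None of these is allowed by \cite[Theorem 1.3]{FX}.
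\end{proposition}

\begin{remark}
The sporadic entries in the tables of \cite{FX}, the largest being $Co_1$ in dimension $24$, are not rederived here. Nor do we list the orbit lengths in (G7) and the two extra cases of (G2), or settle the structure of $H$ in (G5) when $(m,q)=(2,9)$. In (G3), Theorem \ref{trans}(iv) names $H$ when $\dim V'\ge7$, which includes all cases with $d\ge27$. For smaller $V'$ we leave this to the lists in \cite{GGP}.
\end{remark}

\begin{remark}
As in \cite{FX}, the theorems give necessary conditions; for constructions see \cite{CDB,CC,FLX,FX,Kan,Kel}. Some smaller corrections to \cite{FX} are built in. They concern the unitary case of (R2), the parity of the dimension in the unitary tight sets of (G3), and the parameter $q^{3/2}+1$. Lemma \ref{line} also shows that the row with $\SL_2(q_1^2)$ in \cite[Table 1.3]{FX} is empty.
\end{remark}

We comment on the proofs and their sources. The main simplification is Lemma \ref{cell}. In defining characteristic, the points of the highest weight orbit that are not perpendicular to a given one form a big Bruhat cell. This is a standard feature of highest weight modules, but we have not seen it combined with the equations for intriguing sets. The combination handles tight sets and $m$-ovoids together, and no module has to be constructed.

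The use of the highest weight orbit, and of length and rank as invariants, goes back to \cite{Lie}. Section \ref{secred} and much of Section \ref{geo} follow the case division of \cite{FX}, where the Galois action on a trace-zero hyperplane also appears. Primitive prime divisors are used in the manner of \cite{Her,BP,FX}. We use no result of \cite{FX} or \cite{FLT}, and we do not use the rank $3$ classification. We do rely on the classification of finite simple groups.

Section \ref{prelim} collects notation and quoted results, and Section \ref{secred} treats reducible groups. Sections \ref{nongeo} and \ref{geo} deal with the non-geometric and the geometric subgroups. The counterexamples are constructed in Section \ref{seccounter}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and basic definitions}\mbox{}\medskip

\noindent\textbf{Intriguing sets}\medskip

Put $\nu=\frac{q^r-1}{q-1}$ and let $\theta=q^{d-r-\epsilon}+1$ be the ovoid number, where $\epsilon=0,\frac12,1$ for $\kappa$ symplectic, unitary, quadratic. Then $|\cP|=\nu\theta$, $2r\le d\le2r+2$ and $\theta-1\ge q^{d/2-1}$. The orbit lengths divide the order of $\bar H=H/\F_q^*$, so
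\begin{equation}\label{order}
q^{d-2}<|\cP|\le2|\bar H|.
\end{equation}
For an orbit $O$, let $a(O)$ be the number of points of $O$ that are not perpendicular to a given point of $O$. By \cite[Section 4]{BKLP}, $O$ is $i$-tight or an $m$-ovoid for some positive integer $i$ or $m$, and respectively
\begin{align}
|O|&=i\nu,& a(O)&=(i-1)q^{r-1};\label{tight}\\
|O|&=m\theta,& a(O)&=\tfrac{\theta-1}{q}\,\bigl(m(q-1)+1\bigr).\label{ovoid}
\end{align}
The whole point set satisfies both. For a proper orbit, the pair $(|O|,a(O))$ determines the quotient matrix of the partition, and hence the type. An $m$-ovoid meets each generator (maximal totally singular subspace) in $m$ points, so a proper orbit that contains a generator is tight.

\medskip\noindent\textbf{Field structures}\medskip

A \emph{field structure of degree $b$} for $H$ consists of a field $E\cong\F_{q^b}$ of endomorphisms containing $\F_q$, and a nondegenerate form $\kappa'$ on the resulting $E$-space $V'$ of dimension $n=d/b$. We require that $H$ acts on $(V',\kappa')$ by semisimilarities, and that the forms are of one of the following types.
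\begin{center}\small
\begin{tabular}{|c|ccccc|}\hline
&(F1)&(F2)&(F3)&(F4)&(F5)\\\hline
$\kappa$&symplectic&symplectic&quadratic&quadratic&unitary\\
$\kappa'$&symplectic&skew-Hermitian&quadratic&Hermitian&Hermitian\\
$b$&any&even&any&even&odd\\\hline
\end{tabular}
\end{center}
In (F4), $\kappa(v)$ is the trace of $\kappa'(v,v)$ from $\F_{q^{b/2}}$ to $\F_q$. Otherwise $\kappa=\tr_{E/\F_q}\circ\kappa'$. Taking traces shows that an element of $H$ has the same multiplier for both forms. Field structures can be composed, and $b=1$ is allowed. We write $\cP'$ for the polar space of $\kappa'$, and $\cM_1$ for the set of points of $\cP$ spanned by $\kappa'$-singular vectors.

\medskip\noindent\textbf{Primitive prime divisors}\medskip

A prime is \emph{primitive} for $p^N-1$ if $p$ has order $N$ modulo it; it is then congruent to $1$ modulo $N$. By \cite{Zs} one exists for $N\ge2$, unless $p^N=64$, or $N=2$ and $p+1$ is a power of $2$. For an orbit $O$ we put
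\begin{equation}\label{N}
N=fr\ \text{ if $O$ is tight},\qquad N=2\log_p(\theta-1)\ge f(d-2)\ \text{ if $O$ is an $m$-ovoid}.
\end{equation}
Then $N\ge fr$. Every prime power divisor of $p^N-1$ whose prime is primitive divides $\nu$ or $\theta$ respectively, and so divides $|O|$.

\subsection{Some group theoretic results}

We write $\Omega(V)$ for the group $\Sp$, $\SU$ or $\Omega$ of the form.

\begin{thm}[{\cite{Asch}; see \cite[Chapter 4]{KL}, \cite[Chapter 2]{BHR}}]\label{asch}
Let $(V,\kappa)$ be symplectic (with $q\ge4$ if $d=2$), unitary with $d\ge3$, or quadratic with $d\ge5$. An irreducible group $G$ of semisimilarities that does not contain $\Omega(V)'$ satisfies one of the following.
\begin{enumerate}
\item[(C2)] $G$ preserves a direct decomposition into $t\ge2$ subspaces of equal dimension. These are nondegenerate and pairwise perpendicular, or they are totally singular and $t=2$.
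\item[(C3)] $G$ has a field structure of degree greater than $1$.
\item[(C4)] $G$ preserves a decomposition $V=V_1\otimes\dots\otimes V_t$, $t\ge2$, possibly permuting the factors. The sesquilinear form of $V$ is the product of forms on the $V_i$ which are alternating, unitary of dimension at least $2$, or symmetric of dimension at least $3$ with $q$ odd. If $\kappa$ is quadratic and the factors are alternating, then $\kappa$ vanishes on pure tensors.
\item[(C5)] Up to scalars, $G$ preserves a form $(V_0,\kappa_0)$ of $(V,\kappa)$ over a subfield $\F_{q_0}$ of prime index $s$. Either $\kappa_0$ has the same type as $\kappa$ (with $s$ odd if unitary), or $\kappa$ is unitary, $s=2$, and $\kappa_0$ is symplectic or, for odd $q$, quadratic.
\item[(C6)] $G$ normalizes an absolutely irreducible $\ell$-group of symplectic type, $d=\ell^m$ and $\ell\mid q-1$. The linear part of $G$ modulo scalars embeds in $\ell^{2m}.\Sp_{2m}(\ell)$.
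\item[(C8)] $\kappa$ is symplectic, $q$ is even, and $G$ consists of semisimilarities of a quadratic form that polarizes to $\kappa$.
\item[($\cS$)] $G$ is almost simple modulo scalars. The group $G^\infty$ is absolutely irreducible, is not realizable over a proper subfield, and preserves no classical form other than the multiples of $\kappa$ and its polar form.
\end{enumerate}
\end{thm}

For $\Sp_4(2)\cong S_6$ and $\SU_3(2)$, which are not quasisimple, this follows from the list of maximal subgroups of $S_6$ and from the normal subgroup $3^{1+2}$. The next theorem concerns groups with one orbit. We use it only to name $H$ after its orbits have been found.

\begin{thm}[{\cite{Her,GGP}}]\label{trans}
Let $G$ be a semilinear group containing the scalars.
\begin{enumerate}
\item[(i)] Let $G\le\GamL_m(q)$, $m\ge3$, be transitive on points. Then $G\ge\SL_m(q)$, or $G=A_7<\SL_4(2)$, or $G$ normalizes a field properly containing $\F_q$, or $G$ consists of semisimilarities of a symplectic form.
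\item[(ii)] If $G$ is transitive on the points of $W(2m-1,q)$, with $m\ge2$ and $q$ even, then it has a normal subgroup $\Sp_{2j}(q^b)'$ with $m=jb$, or $G_2(q^b)'$ with $m=3b$.
\item[(iii)] If $G$ is transitive on both the points and the lines of $W(2m-1,q)$, $m\ge2$, then $G\ge\Sp_{2m}(q)'$ or $(m,q)=(2,3)$.
\item[(iv)] Let $G$ be transitive on the singular points of a quadratic or unitary space $V'$ of dimension $n\ge7$ over a non-prime field $\F_Q$. Then $G\ge\Omega(V')$; or the polar space is $H(8,4)$; or $V'$ is quadratic and $G$ has a normal subgroup $\SU_{n/2}(Q)$, $G_2(Q)$ with $n=7$, or $\mathrm{Spin}_7(Q)$ with $n=8$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{red}}\label{secred}

By minimality, $W\cap W^\perp$ is $0$ or $W$. In the second case the singular vectors of $W$ form an invariant subspace of codimension at most $1$. Hence $W$ is totally singular, or nondegenerate, or a nonsingular point with $\kappa$ quadratic and $q$ even.

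If $W$ is totally singular, then the singular points in $W$, in $W^\perp\setminus W$ and outside $W^\perp$ form three invariant sets. The second must be empty, which is (R1).

Let $W$ be nondegenerate. If it has a singular point $\langle w\rangle$, then $W^\perp$ has one too, say $\langle v\rangle$, since $\dim W^\perp\ge\dim W$ and $r\ge2$. The points spanned by $w$, $v$ and $w+v$ then lie in three orbits. So $W$ is anisotropic: a point or an elliptic $2$-space. The singular points of $W^\perp$ form one orbit $O_1$. Projecting $O_2$ to $W^\perp$ shows that $H$ is transitive on the nonsingular points $\langle v\rangle$ of $W^\perp$ for which the value of $-\kappa$ at $v$ is taken by $\kappa$ on $W$.

If $\dim W=1$, these points form an isometry class and the fibres of the projection have size $2$ or $q^{1/2}+1$, giving (R2). If $\dim W=2$, they are all the nonsingular points of $W^\perp$. In odd dimension the two classes of nonsingular points have perpendicular hyperplanes of different types, so $d$ is even. This is (R3).

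Finally, let $W$ be a nonsingular point with $q$ even, and write $d=2m+2$. The singular points of $W^\perp$ form an orbit, and they correspond bijectively to the points of the symplectic space $W^\perp/W$. So the group induced on $W^\perp/W$ has a perfect normal subgroup $K$ as in Theorem \ref{trans}(ii). The kernel of this action lies in the group generated by the reflection in $W$, which is not in $\Omega(V)$. The preimage of $K$ consists of isometries. Its intersection with $\Omega(V)$ is therefore a normal subgroup of $H$ that embeds in $K$ with index at most $2$. As $K$ is perfect, the index is $1$, and (R4) holds. This completes the proof.

\section{Proof of Theorems \ref{irr} and \ref{exc}: the non-geometric subgroups}\label{nongeo}

\subsection{The groups of Lie type in defining characteristic}

In this subsection $H$ lies in class $\cS$ and has \emph{at most} two orbits on $\cP$. We assume that the simple quotient $S$ of $L=H^\infty$ is of Lie type ${}^tX_l(x)$, where $x=p^e$. Here ${}^2A_l(x)=\PSU_{l+1}(x)$, and we identify $B_l$ with $C_l$ when $p=2$.

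Over the algebraic closure, $V$ is the restriction of an irreducible highest weight module. A Sylow $p$-subgroup $U$ of $L$ fixes exactly one point $P_0$ of the projective space, namely the highest weight space. Its stabilizer $L_0$ is parabolic \cite{Cur}. Dually, $U$ fixes exactly one hyperplane $Y$, the sum of all weight spaces except the lowest.

\begin{lemma}\label{cell}
The point $P_0$ is singular, and its $L$-orbit $O_1$ is an $H$-orbit. The parabolic subgroup $L_0$ is conjugate to its opposite, and $a(O_1)=|O_p(L_0)|$.
\end{lemma}

\begin{proof}
Since $|\cP|\equiv1\pmod p$, the group $U$ fixes a singular point, which must be $P_0$. The set $O_1$ consists of the points fixed by Sylow $p$-subgroups of $L$, so it is $H$-invariant. As $U$ fixes $P_0^\perp$, we have $P_0^\perp=Y$. Thus $L_0$ is also the stabilizer of $Y$, which is conjugate to the opposite of $L_0$.

By the Bruhat decomposition, $O_1$ is the union of the $U$-orbits of the points $P_0w$, with $w$ in the Weyl group of $L$. Each $P_0w$ is a weight space, so it lies in $Y$ unless it is the lowest one. Therefore $O_1\setminus P_0^\perp$ is the big cell, which has $|O_p(L_0)|$ points.
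\end{proof}

We write $a=a(O_1)$. Since $\F_q$ is the minimal field of definition, \cite[Proposition 5.4.6, Remark 5.4.7]{KL} gives $d=d_0^s$, where $d_0$ is the dimension of a nontrivial irreducible module and one of the following holds:
\begin{enumerate}
\item[(A)] $x=q^s$; for the types ${}^2A_l,{}^2D_l,{}^2E_6,{}^3D_4$ the module of dimension $d_0$ is invariant under the graph automorphism;
\item[(B)] $S$ has one of these four types, $x^t=q^s$, $t\nmid s$, and $V$ is not invariant under the graph automorphism.
\end{enumerate}
All dimensions of modules below are read from \cite{Lub}.

\begin{proposition}\label{def}
Either $(\cP,S,O_1)$ appears in Table \ref{tabL}, with $b=1$ in the Suzuki entry, or $L$ is transitive on $\cP$ and is $G_2(q)$ with $d\in\{6,7\}$ or $\mathrm{Spin}_7(q)$ with $d=8$.
\end{proposition}

\begin{proof}
\emph{Groups of $BN$-rank one.} Here $|O_1|=a+1$. By \eqref{tight} and \eqref{ovoid}, $O_1$ is an ovoid. So $\theta-1=a$ and $d\le2\log_qa+2$.
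\begin{itemize}
\item For $A_1$ we have $a=q^s$ and $2^s\le d_0^s\le2s+2$. Also $s\ge2$, since $\theta>q+1$. If $s=2$, then $d=4$ and $L=\Omega_4^-(q)$ preserves a quadratic form, which is impossible as $r\ge2$ and $\cP\ne Q^+(3,q)$. If $s=3$, then $d=8$ and $\theta=q^3+1$, so $\cP=Q^+(7,q)$. Here $p=2$, because a product of three alternating forms is alternating.
\item For ${}^2B_2$ we have $a=q^{2s}$ and $4^s\le d\le4s+2$. So $s=1$, $d=4$ and $\cP=W(3,q)$.
\item For ${}^2G_2$ we have $a=q^{3s}$ and $7^s\le d\le6s+2$. So $\cP=Q(6,q)$ and $|O_2|=(q^3+1)q(q+1)$, which does not divide $|\Aut(S)|=fq^3(q^3+1)(q-1)$.
\item For ${}^2A_2$, case (B) gives $3^s\le d\le3s+2$ and so $d=3$, contrary to $r\ge2$. Case (A) gives $7^s\le d\le6s+2$, so $x=q$ and $V$ is the adjoint module. If $p=3$, then $\cP=Q(6,q)$. Otherwise $\cP=Q^+(7,q)$ and $|O_2|=(q^3+1)q(q^2+q+1)$. This does not divide $|\Aut(S)|=2fq^3(q^3+1)(q^2-1)$, since $q^2+q+1\nmid3f$.
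\end{itemize}

\emph{Groups of larger $BN$-rank.} Let $h$ be the largest $j$ such that the cyclotomic polynomial $\Phi_j(x)$ occurs in the order formula of $S$:
\begin{center}\small
\begin{tabular}{|c|cccccccccc|}\hline
&$A_l$&$B_l,C_l,{}^2D_l$&$D_l$&${}^2A_l$&$G_2$&$F_4,E_6$&${}^3D_4,{}^2F_4$&$E_7$&${}^2E_6$&$E_8$\\
$h$&$l+1$&$2l$&$2l-2$&$4\lfloor l/2\rfloor+2$&6&12&12&18&18&30\\\hline
\end{tabular}
\end{center}
We claim that the integer $N$ of \eqref{N} is at most $eh$. If $p^N-1$ has a primitive prime divisor, this holds because that prime divides $|O_1|$ and hence $|S|$. Otherwise the claim could fail only for $p^N=64$ and $S=\SL_j(2)$, $3\le j\le5$. Then $q=2$, $d\le14$ and $9$ divides $|O_1|$. But the modules of dimension at most $14$ with $L_0$ conjugate to its opposite have $|O_1|\in\{21,35,105\}$. This proves the claim. With $g=eh/f$ we obtain
\begin{equation}\label{g}
r\le g\ \text{ if $O_1$ is tight},\qquad d\le g+2\ \text{ if $O_1$ is an $m$-ovoid}.
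\end{equation}
In either case $d\le2g+2$, where $g=sh$ in (A) and $g=sh/t$ in (B).

For $s\ge2$ this bound leaves only $s=2$ with $d_0$ the natural dimension for $A_2$, $A_3$ or $C_2$. For $s=1$ it leaves a short list in \cite{Lub}. We discard the modules for which $L=\Omega(V)$, and the transitive cases in the statement. By Lemma \ref{cell} we also discard those for which $L_0$ is not conjugate to its opposite. The latter are the half-spin modules of $D_5$, and the natural modules of $A_l$ with their exterior, symmetric and twisted squares (other than the exterior square for $A_3$). What remains is Table \ref{cand}, in which $\delta=1$ if $p=3$ and $\delta=0$ otherwise. The entries $a$ and $|O_1|$ are the order of the unipotent radical of $L_0$ and the index of $L_0$.

\begin{table}[h]
\centering\small\caption{The remaining modules}\label{cand}
\begin{tabular}{|rccccc||rcccc|}\hline
&$S$&$d$&$g$&$a$&$|O_1|$&&$S$&$d$&$g$&$a$\\\hline
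1&$A_2(q)$&$8-\delta$&3&$q^3$&$(q+1)\frac{q^3-1}{q-1}$&10&$C_2(q)$&10&4&$q^3$\\
2&$C_3(q)$&$14-\delta$&6&$q^7$&$(q^2+1)\frac{q^6-1}{q-1}$&11&$C_2(q^2)$&16&8&$q^6$\\
3&$F_4(q)$&$26-\delta$&12&$q^{15}$&$(q^4+1)\frac{q^{12}-1}{q-1}$&12&$G_2(q)$&14&6&$q^5$\\
4&$B_4(q)$&16&8&$q^{10}$&$(q^3+1)\frac{q^8-1}{q-1}$&13&${}^2A_3(q)$&14&6&$q^5$\\
5&${}^2D_4(q^{1/2})$&8&4&$q^{9/2}$&$(q^{3/2}+1)\frac{q^4-1}{q-1}$&14&${}^3D_4(q)$&26&12&$q^9$\\
6&$C_3(q)$, $p$ odd&14&6&$q^6$&$(q+1)(q^2+1)(q^3+1)$&15&${}^2F_4(q)$&26&12&$\le q^{11}$\\
7&${}^2A_5(q)$&20&10&$q^9$&$(q+1)(q^3+1)(q^5+1)$&&&&&\\
8&${}^2A_4(q^{1/2})$&10&5&$q^4$&$(q^{3/2}+1)(q^{5/2}+1)$&&&&&\\
9&${}^3D_4(q^{1/3})$&8&4&$q^{11/3}$&$(q+1)(q^{8/3}+q^{4/3}+1)$&&&&&\\\hline
\end{tabular}
\end{table}

In every row $d>g+2$, so $O_1$ is tight. As $|O_1|\equiv\nu\equiv1\pmod p$, equation \eqref{tight} becomes
\begin{equation}\label{key}
|O_1|=\Bigl(1+\frac a{q^{r-1}}\Bigr)\frac{q^r-1}{q-1},\qquad a>q^{r-1}.
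\end{equation}
Rows 10--15 violate the inequality, because $r\ge d/2-1$. In rows 6, 7, 8, 9 the inequality leaves $r=6$, $r=9$, $r=4$, $r\in\{3,4\}$ respectively, and the equation then fails. In rows 4 and 5 the equation forces $r=d/2$. These spin modules are orthogonal \cite[Proposition 5.4.9]{KL}, so we obtain the entries of Table \ref{tabL}.

In rows 1--3, \eqref{g} forces $r=g$. For $p=3$ we again obtain entries of Table \ref{tabL}. For $p\neq3$ we have $\cP=Q^-(2r+1,q)$, and $|O_2|/\nu$ equals $q(q^3-1)$, $q^2(q^5-1)$, $q^4(q^9-1)$ respectively. In row 1, $|O_2|$ divides $|\Aut(S)|$ only if $q^2+q+1$ divides $3f$, which is impossible. In rows 2 and 3, a primitive prime divisor of $p^{5f}-1$ or $p^{9f}-1$ divides $|O_2|$ but not $|\Aut(S)|$. This completes the proof.
\end{proof}

\subsection{The exceptional groups}

Let $H$ be exceptional, with a field structure of degree $b$, and put $Q=q^b$. Since $\cM_1=\cP$, either $b=1$, or the type is (F1), or the type is (F4) with $b=2$. Accordingly $z=|(H\cap E^*)/\F_q^*|$ divides $1$, $2$ or $q+1$. Put $X=\ell^{2m}.\Sp_{2m}(\ell)$ in case (C6), and $X=\Aut(S)$ in class $\cS$, where $S$ is the socle. Then $|\bar H|$ divides $zbf|X|$, and in class $\cS$ it divides $z|X|$.

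\begin{lemma}\label{primes}
If $d\ge27$, then every prime $\pi\ge17$ dividing $|X|$ lies in $\{17,19,23,29,31,41\}$ and divides $|X|$ only once. Moreover, $31\cdot41$ does not divide $|X|$.
\end{lemma}

\begin{proof}
In case (C6) we have $n=\ell^m$ and $Q\ge3$. As $H$ has at most two orbits on $\cP'$, we get $Q^{n-2}<2n^{2m+3}\log_pQ$. This forces $n\le32$ and $\ell\le13$, and the claim follows from the order of $\Sp_{2m}(\ell)$.

In class $\cS$, \eqref{order} and $z\le3q/2$ give
\begin{equation}\label{aut}
|\Aut(S)|>\tfrac13q^{d-3},\qquad d\ge\max\{27,n\}.
\end{equation}
Let $S$ be of Lie type in characteristic other than $p$. Insert into \eqref{aut} the lower bounds for $n$ of Landazuri and Seitz \cite{LS}, as tabulated in \cite[Table 5.3.A]{KL}, noting that $q\ge3$ if $S$ has characteristic $2$. The only groups that survive are
\[
\PSL_4(3),\ \PSU_4(3),\ \PSp_4(5),\ \PSp_4(7),\ \PSp_6(3),\ \PSp_8(3),\ \Omega_7(3),\ G_2(3).
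\]
Their prime divisors are at most $13$, except for a single factor $41$ in $|\PSp_8(3)|$. The four derived groups mentioned in the introduction have prime divisors at most $13$. The groups $Ly$, $J_4$, $B$, $M$ have minimal degrees $111$, $112$, $4370$, $196882$ by \cite{Jan}, and so violate \eqref{aut}. The other sporadic groups satisfy the claim, as does $A_m$ for $m\le20$.

Let $S=A_m$ with $m\ge21$. Unless $V'$ is the fully deleted permutation module, $n\ge m(m-5)/4$ by \cite[Theorem 7]{Jam} and \cite{KT}, contrary to \eqref{aut}. So $V'=V$ is that module over $\F_p$, and $\bar H\le S_m$. The largest multiplicity of a value among the coordinates of a representative vector is an $H$-invariant of a point. Choose a tuple of $w\le4$ nonzero entries whose sum and sum of squares vanish. For odd $p$ it exists by the Chevalley--Warning theorem; for $p=2$ take $(1,1,1,1)$. Repeating it once, twice and three times, and padding with zeros, gives three singular points. Their invariants are $m-w$, $m-2w$ and at most $\max\{m-3w,3w\}$. These are distinct because $m>5w$, a contradiction.
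\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
Suppose that $d\ge27$, so that $N\ge fr\ge13$ in \eqref{N}. Let $D>1$ be the largest divisor of $p^N-1$ composed of primitive primes. It divides $|\bar H|$. Its prime factors exceed $N$, hence $f$ and $b$, and they do not divide $2(q+1)$. So $D$ divides $|X|$.

No two of the primes in Lemma \ref{primes} are both congruent to $1$ modulo $N$. Hence $D$ is one of those primes, and $N\in\{14,15,16,18,20,22,28,30,40\}$. Now $D$ is $\Phi_N(p)$, possibly divided by the largest prime factor of $N$. For $p\ge3$ this gives $D\ge547/11>41$. For $p=2$ the values of $D$ are
\[
43,\ 151,\ 257,\ 19,\ 41,\ 683,\ 3277,\ 331,\ 61681.
\]
Thus $p=2$ and $N\in\{18,20\}$. By \eqref{N} the orbits are tight, $q=2$ and $r=N$. So $2^N-1$ divides $zb|X|$, where $z\le3$ and $b\le21$. But $73\mid2^{18}-1$ and $31\cdot41\mid2^{20}-1$, contrary to Lemma \ref{primes}.

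For $d\le26$, the degree bounds quoted above leave finitely many groups $X$. The inequality $q^{d-2}<2zbf|X|$ then bounds $q$, since $d\ge4$, and $d\ge6$ whenever $z>2$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{irr}: the geometric subgroups}\label{geo}

In this section $H$ is irreducible.

\begin{proposition}\label{imp}
If $H$ satisfies (C2), then (G1) or (G2) holds.
\end{proposition}

\begin{proof}
The group $H$ is transitive on the summands $V_1,\dots,V_t$, which have dimension $m$, say. It preserves the \emph{length} of a vector, that is, the number of its nonzero components.

\emph{Totally singular summands.} Here $m=r\ge2$, so there are singular vectors $v_1+v_2$ of length $2$ with $v_1\perp v_2$. Unless $\kappa$ is quadratic, there are also some with $v_1\not\perp v_2$, giving a third orbit. So $\cP=Q^+(2m-1,q)$ with $m\ge3$, and $O_1$ is as in (G1).

Send $\langle v_1+v_2\rangle\in O_2$ to the point--hyperplane flag $(\langle v_1\rangle,v_2^\perp\cap V_1)$ of $V_1$. This shows that $H$, acting by collineations and correlations, is transitive on flags. So the stabilizer $H_1$ of $V_1$ has one orbit on flags, or two of equal length. It is transitive on the points of $V_1$, and we apply Theorem \ref{trans}(i). If $H_1$ preserves a symplectic polarity, then the flags $(P,P^\perp)$ form a nonempty invariant set of less than half the flags. If $H_1$ normalizes a field of degree $b$ with $1<b<m$, the same is true of the flags whose hyperplane contains the $\F_{q^b}$-span of the point. Both cases are therefore impossible.

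If $H_1$ induces a subgroup of $\GamL_1(q^m)$, then $\frac{q^{m-1}-1}{q-1}$ divides $2mf$. So $m=3$ and $q\in\{2,5,8\}$. For $q=5$, the group $H_1$ induces a collineation group of order dividing $93$, so $H$ induces a group acting regularly on the $186$ flags. An involution in this group is a polarity. It has an absolute point and so fixes a flag, a contradiction.

\emph{Nondegenerate summands.} If $\kappa$ is symplectic, all lengths occur. So $t=2$, and \eqref{tight} gives (G1). Let $\kappa$ be quadratic or unitary. If the $V_i$ contain singular points, then there are singular points of length $1$, of length $2$ with singular components, and of length $2$ with nonsingular components. So the $V_i$ are anisotropic.

Suppose first that $\kappa$ is unitary and $m=1$, or quadratic and $m=2$. Put $F=\F_{q^{1/2}}$ or $\F_q$ respectively. The form takes every value in $F^*$ on each $V_i$. So the tuples of values on the components of singular vectors are exactly the tuples in $F^t$ with sum zero. If $|F|=2$, all even lengths up to $t$ occur, and hence $t\le5$. If $|F|>2$ and $t\ge4$, the lengths $2,3,4$ occur. There remains $t=3$ with $\cP=Q^-(5,q)$. Up to scalars there are $q-2$ tuples of length $3$, and $H$ permutes them through $S_3\times\Aut(\F_q)$. So $q=2$ or $q-2\mid6f$, that is, $q\in\{2,3,4,5,8,32\}$.

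Suppose next that $\kappa$ is quadratic and $m=1$, so $q$ is odd and $t\ge5$. The summands are isometric, for otherwise the sums over the two isometry classes would give an invariant decomposition whose summands contain singular points. So we may take $\kappa=\sum x_i^2$. For $q\ge7$ the lengths $3,4,5$ occur. Indeed, removing the coordinate hyperplane sections from the quadrics in $3,4,5$ variables leaves at least $q+1-6$, $(q+1)^2-4(q+1)$ and $(q^2+1)(q+1)-5(q+1)^2$ points. For $q=5$ the lengths $2,4,5$ occur. For $q=3$ the lengths are the multiples of $3$, so $t\le8$.

Only one length occurs in $Q(4,3)$ and $Q^-(5,2)$. In the other cases the orbits are the two length classes. In the order of Table \ref{tabC2}, the class of smaller length has $18$, $54$, $140$, $224$, $30$, $90$, $80$ and $3(q+1)^2$ points. The last contains a generator, and each of the other numbers is divisible by only one of $\nu$ and $\theta$. This gives the stated types.
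\end{proof}

The next two lemmas will be applied to $V'$, so they assume only that there are at most two orbits.

\begin{lemma}\label{tensor}
If a group satisfies (C4) and has at most two orbits on $\cP$, then (G4) holds.
\end{lemma}

\begin{proof}
In each factor choose a singular vector $e$ and a vector $e'$ independent of it. Let $y_j$ be the pure tensor with $e'$ in position $j$ and $e$ elsewhere. If $t\ge3$, the $y_j$ are singular and pairwise perpendicular. For $y_1$, $y_1+y_2$ and $y_1+y_2+y_3$, the number of factors that cannot be split off is $0$, $2$ and $3$. This gives three orbits, so $t=2$.

Suppose that $V_2$, say, is not alternating, and let $w\in V_2$ be nonsingular. Then $e\otimes e$ and $e\otimes w$ are singular and lie in different orbits. A third orbit is given by the tensor $y_1+y_2$ of rank $2$. It is singular if $\kappa$ is symplectic. In the symmetric case we make it singular by taking $e'\perp e$ in $V_2$, and in the unitary case by rescaling $e'$ in $V_2$.

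So both factors are alternating and $\kappa$ is quadratic. If both have dimension at least $4$, take independent $u_1,u_2,u_3\in V_1$ with $u_3\perp u_1,u_2$, and independent $w_1,w_2,w_3\in V_2$ with $w_1\perp w_2$. The partial sums of $\sum u_i\otimes w_i$ are singular of ranks $1,2,3$. Hence one factor has dimension $2$. The pure tensors then form a proper invariant set, which is a disjoint union of $q+1$ generators.
\end{proof}

\begin{lemma}\label{subfield}
Let $(V,\kappa)$ be as in Theorem \ref{asch} with $d\ge3$. If a group satisfies (C5) and has at most two orbits on singular points, then $\kappa$ is unitary, $\kappa_0$ is symplectic, and (G5) holds.
\end{lemma}

\begin{proof}
The \emph{support} of a vector is the smallest subspace of $V_0$ whose $\F_q$-span contains it. Its similarity type is an invariant of the orbit. We list supports of singular points.

If $\kappa$ is unitary and $\kappa_0$ is quadratic, then a point, a hyperbolic $2$-space and an elliptic $2$-space all occur. Indeed, a nondegenerate Hermitian line has $q_0+1>2$ singular points.

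If $\kappa_0$ has the same type as $\kappa$ and $d\ge4$, then $\kappa_0$ has rank at least $2$. So a point and a totally singular $2$-space occur. A hyperbolic $2$-space, or in the quadratic case a $3$-space meeting the quadric in a nonsingular conic, gains singular points over $\F_q$. Their supports are not totally singular.

If both forms are unitary and $d=3$, write $q_0=u^2$. The subplane has fewer than $u^4$ secant lines, and each gains $u^s-u$ singular points. Since $u^4(u^s-u)+u^3+1<u^{3s}+1$, supports of all three dimensions occur.

So $\kappa$ is unitary and $\kappa_0$ is symplectic, with $d=2m$. The points of $V_0$ form an orbit of size $(q_0+1)\nu$ with $a=q_0^{2m-1}$, which is $(q_0+1)$-tight by \eqref{tight}. Every line of $W(2m-1,q_0)$ is the support of a point of the other orbit. So Theorem \ref{trans}(iii) applies.
\end{proof}

\begin{lemma}\label{line}
If $H$ has a field structure of type (F1) with $n=2$, and satisfies (C5) on $V'$, then $q^b=9$ and $H$ is exceptional.
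\end{lemma}

\begin{proof}
Put $Q=q^b$. The nonzero vectors in the $\frac{Q-1}{q_0-1}$ subspaces $\mu V_0$, $\mu\in E^*$, form one of the two orbits of $H$ on nonzero vectors. An $E$-linear element $\mu g$ of $H$, with $g\in\mathrm{GL}(V_0)$, has multiplier $\mu^2\det g\in\F_q$. So $\mu^2\in\F_{q_0}^*\F_q^*$. Transitivity on the subspaces $\mu V_0$ now shows that $Q-1$ divides $2bf\operatorname{lcm}(q_0-1,q-1)$. Hence $p^{bf}-1$ has no primitive prime divisor.

If $Q=p^2$, then $p+1\mid4$. So $Q=9$, and $H$ normalizes $O_2(\SL_2(3))=Q_8$. If $Q=64$, then $q_0\in\{4,8\}$ and $|H|\le6\cdot7\cdot q_0(q_0^2-1)$. This is less than the least common multiple of the orbit lengths $63(q_0+1)$ and $63(64-q_0)$ on vectors.
\end{proof}

\begin{proposition}\label{ext}
If a field structure of maximal degree has $\cM_1\ne\cP$, then (G3) or (G7) holds.
\end{proposition}

\begin{proof}
The type is not (F1). Let $F=\F_{q^{1/2}}$ in type (F5) and $F=\F_q$ otherwise, and write $|F|=u=p^e$. Let $E_0=E$ in type (F3), and otherwise let $E_0$ be the subfield of index $2$ in $E$. Put $c=[E_0:F]$, and let $\varphi(v)$ be $\kappa'(v)$ or $\kappa'(v,v)$.

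A vector $v$ is $\kappa$-singular if and only if $\varphi(v)$ lies in a certain $F$-space $K$. In types (F3)--(F5), $K=\ker\tr_{E_0/F}$ has dimension $k=c-1$. In type (F2), $K=\ker\tr_{E/E_0}$ has dimension $k=c$. Let $\cK$ be the set of the $\frac{u^k-1}{u-1}$ one-dimensional subspaces of $K$. For $g\in H$ we have $\varphi(vg)=\lambda\varphi(v)^\sigma$ with $\lambda\in F^*$ and $\sigma\in\Aut(E)$. So $H$ acts on $\cK$ through a cyclic group of order dividing $ce$.

If $\kappa'$ is quadratic and $n=1$, then $q$ is odd and $|\bar H|\le2df$, contrary to \eqref{order}. Otherwise $\varphi$ takes every nonzero value in $K$. It therefore induces an $H$-equivariant surjection $\cP\setminus\cM_1\to\cK$.

Suppose that $\cM_1\neq\emptyset$. Then it is an orbit and $H$ is transitive on $\cK$, so $\frac{u^k-1}{u-1}$ divides $ce$. This holds only if $k=1$, or if $(k,c)=(2,3)$ and $u\in\{2,8\}$. In type (F4), $\varphi$ is a quadratic form over $E_0$, and it gives a structure of type (F3) with the same set $\cM_1$. So we have the cases listed in (G3).

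Here $|\cM_1|=\theta'\frac{q^{br'}-1}{q-1}$. If $br'=r$, then $\cM_1$ contains a generator and is $\theta'$-tight. In the other cases $\kappa'$ is elliptic, or $n$ is odd and $\cP$ is not elliptic, and then $\theta'=\theta$. A point of $\cP'$ is opposite to $(\theta'-1)q^{b(r'-1)}$ others, each of which contributes $q^{b-1}$ to $a(\cM_1)$. Thus \eqref{ovoid} holds with $m=\frac{q^{br'}-1}{q-1}$.

Suppose that $\cM_1=\emptyset$, so that $V'$ is anisotropic. An elliptic $2$-space carries a field structure of degree $2$, so maximality gives $n=1$ and $H\le\GamL_1(q^d)$. Now $\frac{u^k-1}{u-1}$ is a sum of at most two divisors of $ce$. Here $(k,c)$ is $(r,r)$, $(r,r+1)$ or $(2r,2r+1)$ in types (F2), (F4), (F5) respectively. This forces $k=2$, with $q\in\{2,3,4,8\}$ in type (F2) and $q\in\{2,3,4,5,8\}$ in type (F4). In type (F2) with $q=8$, the element $\langle1\rangle$ of $\cK$ is fixed, and the other $8$ cannot form an orbit since $ce=6$. This gives (G7).
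\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
If $H$ satisfies (C2), apply Proposition \ref{imp}. If it satisfies (C8), the orbits are the quadric and its complement. A hyperbolic quadric contains a generator, and an elliptic quadric meets every generator in a hyperplane of it. So (G6) holds. Assume that neither (C2) nor (C8) holds.

Choose a field structure of maximal degree $b$. By Proposition \ref{ext} we may assume that $\cM_1=\cP$. So $b=1$, or the type is (F1), or the type is (F4) with $b=2$ and $n\ge3$. The group $H$ is irreducible on $V'$ and has at most two orbits on $\cP'$. It does not contain $\Omega(V')'$, which is transitive on $\cM_1$. We apply Theorem \ref{asch} to $V'$.

Case (C3) contradicts maximality. Cases (C2) and (C8) would give the same cases on $V$ by taking traces. Case (C6) makes $H$ exceptional. In case (C4), Lemma \ref{tensor} shows that $\kappa'$ is quadratic, so $b=1$ and (G4) holds.

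In case (C5), Lemmas \ref{line} and \ref{subfield} show that $\kappa'$ is unitary and $\kappa_0$ is symplectic. If $b=1$ we have (G5). If $b=2$, then $H$ preserves the decomposition $V=V_0\otimes_{\F_q}E$. For a basis $1,\omega$ of $E$, the value $\kappa(v_1\otimes1+v_2\otimes\omega)$ is a fixed multiple of $\kappa_0(v_1,v_2)$. So (G4) holds.

In class $\cS$ the socle is of Lie type in characteristic $p$, as $H$ is not exceptional. The only nontrivial irreducible modules of dimension at most $3$ for such groups are the natural ones for $\SL_2,\Omega_3,\SL_3,\SU_3$, so $n\ge4$. Now Proposition \ref{def} applies to $V'$, and for $b=1$ it gives (L). For $b>1$ the form $\kappa'$ is symplectic or unitary, which leaves $G_2(q^b)$ with $n=6$ and $\mathrm{Sz}(q^b)$ with $n=4$. The first is transitive on nonzero vectors. For the second, the ovoid of $\cP'$ yields an orbit of size $\theta\frac{q^b-1}{q-1}$ with $a=(\theta-1)q^{b-1}$. By \eqref{ovoid} this is the last entry of Table \ref{tabL}. This completes the proof.
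\end{proof}

\section{Proof of Proposition \ref{counter}}\label{seccounter}

Let $V=\F_{q^6}$, $\varphi(v)=v^{q^3+1}$ and $\kappa=\tr_{\F_{q^3}/\F_q}\circ\varphi$. This form is nondegenerate with $(q^3+1)(q^2-1)$ nonzero singular vectors, so $\cP=Q^-(5,q)$. Put
\[
H=\{v\mapsto\mu v^\sigma:\ \mu^{q^3+1}\in\F_q^*,\ \sigma\in\Aut(\F_{q^6})\}.
\]
This is a group of semisimilarities. It is irreducible, since an element $\mu$ of order $q^3+1$ generates $\F_{q^6}$ over $\F_q$.

Let $K$ be the kernel of $\tr_{\F_{q^3}/\F_q}$, and let $\cK$ be the set of its $q+1$ one-dimensional subspaces. The map $\cP\to\cK$ induced by $\varphi$ has fibres of size $q^3+1$, and the multiplications in $H$ are transitive on each fibre. So the orbits of $H$ on $\cP$ correspond to those of $\Aut(\F_{q^3})$ on $\cK$.

By the normal basis theorem, $y\mapsto y^q$ acts on $K$ with minimal polynomial $T^2+T+1$. For $q=3,4,5$ it therefore fixes $1,2,0$ elements of $\cK$ respectively, and permutes the rest in $3$-cycles. For $q=4$ the two fixed elements are interchanged by $y\mapsto y^2$. So there are two orbits on $\cK$, of lengths $\{1,3\}$, $\{2,3\}$ and $\{3,3\}$ respectively.

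The group $H$ contains the multiplications by $\F_{q^2}^*$. Hence the orbit of a singular point $\langle v\rangle$ contains the generator $\F_{q^2}v$, and both orbits are tight. Their parameters are $q^2-q+1$ times the lengths just found, namely $\{7,21\}$, $\{26,39\}$ and $\{63,63\}$.

For $Q^-(5,q)$, the only parameters allowed by \cite[Theorem 1.3]{FX} are $\{q^2+1,q^3-q^2\}$ and $\{3q+3,q^3-3q-2\}$, together with $\{8,20\}$, $\{14,14\}$ for $q=3$ and $\{36,90\}$, $\{42,84\}$, $\{54,72\}$ for $q=5$. None of our three pairs occurs. The faulty step is \cite[Lemma 5.1]{FX}, which asserts that $V'$ always has a singular point. This completes the proof.

\end{document}
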